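\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem \ref{th:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convex Decoding of Spatially Coupled Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For signals with i.i.d.\ coordinates, we prove that spatial coupling of a Gaussian measurement matrix does not lower the rate at which a convex program can recover the signal. The best rate over all block variance profiles and all convex penalties is given by a one-dimensional formula, and it is already reached by an uncoupled matrix and a separable penalty. In contrast, coupling is known to bring message passing down to the information dimension of the signal. For basis pursuit and the LASSO, we show that below the Donoho--Tanner curve the squared error per coordinate stays bounded away from zero, for every profile and every tuning. This answers, for Gaussian ensembles, a question of Kudekar and Pfister. The main step shows that, on a product of cones, a coupled matrix is no better than an uncoupled matrix with one more row. We also prove that, for a non-constant source with an atom, no matrix at all brings a separable convex penalty down to the information dimension. For a two-valued source with probabilities $\alpha$ and $1-\alpha$, the best rate for such penalties is exactly $2\alpha(1-\alpha)$.
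\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Compressed sensing}
Let $p$ be a probability distribution on $\R$, called the source, and let the signal $x\in\R^n$ have independent coordinates with law $p$. In compressed sensing, one observes $Ax$ for an $m\times n$ matrix $A$ and tries to reconstruct $x$. The ratio $m/n$ is the rate. Let $\epsilon(p)$ be the mass of the non-atomic part of $p$. The R\'enyi information dimension of $p$ is at most $\epsilon(p)$. When the non-atomic part has a density, the two are equal, and this number is the smallest rate at which reconstruction is possible \cite{WV10}.

\subsection{Convex decoding}
A penalty is a lower semicontinuous convex function $f:\R^n\to(-\infty,+\infty]$. It is separable if $f(z)=\sum_i f_i(z_i)$ for penalties $f_i$ on $\R$. The convex decoder with penalty $f$ solves
\begin{equation}\label{eq:program}
\text{minimize } f(z)\quad\text{subject to } Az=Ax .
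\end{equation}
It succeeds if $f(x)<\infty$ and $x$ is the only minimizer. The choice $f(z)=\|z\|_1$ gives basis pursuit, and replacing the constraint by a quadratic loss gives the LASSO. If $A$ has i.i.d.\ Gaussian entries and a fraction $\epsilon$ of the coordinates of $x$ are non-zero, then basis pursuit passes from failure to success at the Donoho--Tanner rate \cite{Don06,DT09,ALMT14}
\begin{equation}\label{eq:DT}
\psi(\epsilon)=\min_{\tau\ge0}\Big\{\epsilon(1+\tau^2)+(1-\epsilon)\,\E(|G|-\tau)_+^2\Big\},
\end{equation}
where $G$ is standard normal. For small $\epsilon$, this is about $2\epsilon\ln(1/\epsilon)$, which is much larger than $\epsilon$.

\subsection{Spatially coupled matrices}
Spatial coupling was brought from coding theory to compressed sensing by \cite{KP10}. The coordinates are split into blocks that are placed along a line, each measurement involves mostly a few nearby blocks, and the blocks at one end are measured more heavily. Gaussian matrices of this form were proposed by \cite{KMS12}. It was proved in \cite{DJM13} that, with such matrices, approximate message passing has vanishing squared error per coordinate at every rate above the information dimension. The heavily measured blocks are decoded first, and each decoded block helps to decode the next one.

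\subsection{The question}
Kudekar and Pfister \cite[Section II]{KP10} asked whether decoders based on convex relaxation, such as basis pursuit and the LASSO, also benefit from spatial coupling. Simulations of basis pursuit showed little or no gain \cite{KP10,KMS12,JM12}. An explanation through the state evolution of soft thresholding was offered in \cite{JM12}, and a replica calculation for concatenations of random orthogonal matrices points the same way \cite{KVC12}. The question has two natural forms:
\begin{enumerate}
\item Can coupling lower the threshold of a given penalty, such as the $\ell_1$ norm?
\item Can it lower the best threshold when the penalty is designed together with the coupling? Such a penalty could, for example, weight the blocks so as to imitate the order in which message passing decodes them.
\end{enumerate}
The closest rigorous results that we know concern matrices without spatial structure. For i.i.d.\ Gaussian matrices, \cite{ALMT14} located the threshold of (\ref{eq:program}) for each fixed $f$ and $x$, and \cite{CM22} bounded from below the error of all penalties that satisfy a ``bounded width'' condition. For separable penalties, a bound of the latter kind was recently proved for right-rotationally invariant matrices \cite{TYR26}. In all three works, the law of $A$ is invariant under every rotation of $\R^n$. Spatial coupling is designed to break this symmetry.

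\subsection{Contributions}
We answer both forms of the question negatively for every ensemble that is invariant under rotations inside each block. This class contains the coupled Gaussian ensembles, with no condition on their variances.
\begin{enumerate}
\item We determine the best rate of convex decoding with such ensembles, over all penalties, and show that it equals the best rate without coupling (Theorem \ref{th:main}).
\item For a fixed separable Lipschitz penalty, we show that below its uncoupled threshold the error is of the order of the signal, whatever loss and tuning are used (Theorem \ref{th:fixed}).
\item For separable penalties and arbitrary matrices, we prove a lower bound that is strictly above the information dimension. It is exact for two-valued sources (Theorem \ref{th:all}).
\end{enumerate}
The sparse matrices simulated in \cite{KP10} and the time-frequency matrices of \cite{JM12} are not invariant under block rotations, so only the third result applies to them. We do not determine their exact thresholds.

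\subsection{Outline}
Section \ref{se:main} contains the formal statements, and Section \ref{se:cones} collects the conic geometry that we use. In Section \ref{se:compare}, we compare a coupled and an uncoupled matrix on a product of cones. In Section \ref{se:dim}, we show that every penalty has a large descent cone at a typical signal. Theorem \ref{th:fixed} is proved in Section \ref{se:fixed}, Theorem \ref{th:main} in Section \ref{se:equal} and Theorem \ref{th:all} in Section \ref{se:all}. Two auxiliary proofs are deferred to the appendix.

\subsection{Notation and terminology}
The source $p$ is fixed and has a finite second moment. The letters $X$ and $G$ denote independent real random variables with laws $p$ and $N(0,1)$, and $g$ denotes a standard normal vector. We write $|\cdot|$ for the Euclidean norm, $t_+=\max(t,0)$ and $[n]=\{1,\dots,n\}$. The subdifferential of $\varphi$ is $\partial\varphi$, and the distance to the empty set is $+\infty$. All cones are convex and contain $0$. For a cone $C$, we write $\Pi_C$ for the projection onto its closure and $C^\circ=\{u:\ip{u}{h}\le0\text{ for all }h\in C\}$ for its polar. An event holds with high probability if its probability tends to $1$ as $n\to\infty$.

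\section{Main results}\label{se:main}

The only feature of the coupled constructions that we need is a symmetry.

\begin{definition}\label{de:coupled} (Coupled and uncoupled matrices)\\
A random $m\times n$ matrix $A$ is coupled with $L$ blocks if $[n]$ is partitioned into blocks of sizes $n_1,\dots,n_L$ such that $Q\ker A$ has the same law as $\ker A$ for every block diagonal $Q\in O(n_1)\times\dots\times O(n_L)$. A coupled ensemble is a sequence of such matrices, one for each $n$, with $L=o(n)$. A matrix is uncoupled if its entries are i.i.d.\ standard normal.
\end{definition}

A matrix with independent centered Gaussian entries is coupled as soon as the variance of an entry depends only on its row and on the block of its column. The variances may be zero and may depend on $n$ in any way. One may also add rows that reveal entire blocks. Thus, Definition \ref{de:coupled} covers the ensembles of \cite{KMS12,DJM13}. It also covers those of \cite{KVC12} and, with $L=1$, the uncoupled matrices.

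\begin{definition} (Schemes and thresholds)\\
A scheme consists of a random matrix $A$, independent of $x$, and a deterministic penalty $f$, for each $n$. Its rate is $\limsup m/n$. It is reliable if (\ref{eq:program}) succeeds with high probability. We define three thresholds as infima of the rates of reliable schemes:
\begin{enumerate}
\item $R_{UC}$, over uncoupled matrices and arbitrary penalties.
\item $R_{SC}$, over coupled ensembles and arbitrary penalties.
\item $R_{SEP}$, over arbitrary (possibly deterministic) matrices and separable penalties.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main} (Main result: $R_{SC}=R_{UC}$)\\
Let
\begin{equation}\label{eq:Rstar}
R^*=\inf_{\varphi}\ \E\,\dist\big(G,\partial\varphi(X)\big)^2,
\end{equation}
where $\varphi$ ranges over the penalties on $\R$. Then $R_{SC}=R_{UC}=R^*$. Moreover, for every scheme with a coupled ensemble and rate less than $R^*$, the probability of success tends to $0$.
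\end{theorem}

For example, suppose that $p$ has mass $1-\epsilon\in(0,1)$ at $0$, no other atom, and mass $\epsilon/2$ on each side of $0$. If $\partial\varphi(0)$ has endpoints $-\tau_1$ and $\tau_2$, then the monotonicity of $\partial\varphi$ shows that the expectation in (\ref{eq:Rstar}) is at least
\[
\epsilon+\sum_{j=1}^2\Big(\frac{\epsilon}{2}(\tau_j)_+^2+(1-\epsilon)\,\E(G-\tau_j)_+^2\Big)\ge\psi(\epsilon).
\]
A multiple of the absolute value gives equality. Hence $R^*=\psi(\epsilon)$: for this source, no coupled ensemble and no penalty improve on plain basis pursuit.

The next theorem treats one penalty at a time. It measures failure by the squared error per coordinate, which is the criterion used in \cite{DJM13}.

\begin{theorem}\label{th:fixed} (Error of a fixed penalty)\\
Let $\varphi:\R\to\R$ be convex and Lipschitz, with $\E\varphi(X)>\inf\varphi$. Let $f(z)=\sum_i\varphi(z_i)$ and
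\[
R_\varphi=\inf_{\tau\ge0}\E\,\dist\big(G,\tau\,\partial\varphi(X)\big)^2 .
\]
\begin{enumerate}
\item If $A$ is uncoupled and $\liminf m/n>R_\varphi$, then (\ref{eq:program}) succeeds with high probability.
\item For every $R<R_\varphi$ there is $c=c(p,\varphi,R)>0$ such that, for every coupled ensemble with $\limsup m/n\le R$, the following holds with high probability. For all $\lambda>0$ and all functions $\Psi:\R^m\to(-\infty,+\infty]$, every minimizer $\hat x$ of $\Psi(Az)+\lambda f(z)$ with a finite objective value satisfies $|\hat x-x|^2\ge cn$.
\end{enumerate}
\end{theorem}

Part 1 is known \cite{ALMT14} and is included for comparison. If $\varphi$ is the absolute value and $\Pr[X\ne0]=\epsilon>0$, then $R_\varphi=\psi(\epsilon)$. In this case, part 2 applies to basis pursuit and to the LASSO, with any noise and with a parameter $\lambda$ that may be chosen after seeing the data.

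\begin{theorem}\label{th:all} (Separable penalties and arbitrary matrices)\\
Suppose that $p$ has an atom of mass $\alpha\in(0,1)$. Let $\theta\in(0,1]$ and $\eta=\theta(1-\alpha)$. Then
\begin{equation}\label{eq:sep}
R_{SEP}\ \ge\ (1-\theta)\,\epsilon(p)+\frac{2\alpha\eta}{\alpha+\eta}.
\end{equation}
In particular, $R_{SEP}\ge2\alpha(1-\alpha)$ and $R^*\ge R_{SEP}>\epsilon(p)$. If $p$ is supported on two points, then $R_{SEP}=2\alpha(1-\alpha)$.
\end{theorem}

\begin{remark}
In Theorem \ref{th:main} the penalty does not depend on the realization of $A$, and in Theorem \ref{th:all} it is separable. These two restrictions cannot both be dropped. Let $p$ have a finite support $\Sigma$ and let $A$ be a single row that is injective on $\Sigma^n$. Define $f(z)$ as the minimum of $\sum_j\lambda_j(Ay_j)^2$ over all ways of writing $z$ as a convex combination $\sum_j\lambda_jy_j$ of points of $\Sigma^n$. By the strict convexity of the square, (\ref{eq:program}) then succeeds for every $x\in\Sigma^n$.
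\end{remark}

\section{Descent cones, statistical dimension and intrinsic volumes}\label{se:cones}

The material of this section is taken from \cite{ALMT14}.

\begin{definition} (Descent cone and statistical dimension)\\
The descent cone of a penalty $f$ at $x$ is $D(f,x)=\{t(z-x):t\ge0,\ f(z)\le f(x)\}$. The statistical dimension of a cone $C$ is $\delta(C)=\E|\Pi_Cg|^2$.
\end{definition}

If $f(x)<\infty$, then (\ref{eq:program}) succeeds if and only if $\ker A\cap D(f,x)=\{0\}$. If $f(x)=\infty$, then $D(f,x)$ is the whole space. We will use the standard identities
\begin{equation}\label{eq:proj}
|\Pi_Cg|^2=\dist(g,C^\circ)^2=\sup_{h\in C}\big(2\ip{g}{h}-|h|^2\big).
\end{equation}
They show that $\delta$ is additive over Cartesian products.

The conic intrinsic volumes of a closed cone $C\subseteq\R^d$ form a probability distribution on $\{0,\dots,d\}$. We let $V_C$ be a random variable with this distribution, and we take these variables independent for different cones. If $C$ is polyhedral, $V_C$ is distributed as the dimension of the face of $C$ that contains $\Pi_Cg$ in its relative interior. Thus $V_C=\dim C$ for a subspace, and $V_{C\times K}$ has the law of $V_C+V_K$.

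\begin{theorem}\label{th:kin} (Conic kinematic formula, \cite[Fact 5.10]{ALMT14}, \cite[Section 6.5]{SW08})\\
Let $C,K\subseteq\R^d$ be closed cones that are not both subspaces, and let $Q$ be uniform in $O(d)$. Then
\[
\Pr\big[K\cap QC\ne\{0\}\big]=2\Pr\big[V_C+V_K-d\text{ is positive and odd}\big].
\]
\end{theorem}

\begin{theorem}\label{th:almt} (Uncoupled phase transition, \cite[Theorem I]{ALMT14})\\
Let $C\subseteq\R^n$ be a cone, let $A$ be an uncoupled $m\times n$ matrix and let $t>0$.
\begin{enumerate}
\item If $m\le\delta(C)-t$, then $\Pr[\ker A\cap C=\{0\}]\le4e^{-t^2/(8n)}$.
\item If $m\ge\delta(C)+t$, then $\Pr[\ker A\cap C\ne\{0\}]\le4e^{-t^2/(8n)}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{le:upper}
Let $\varphi$ be a penalty on $\R$ and let $\tau\ge0$. If $\liminf m/n>\E\dist(G,\tau\,\partial\varphi(X))^2$, then the scheme with uncoupled matrices and $f(z)=\sum_i\varphi(z_i)$ is reliable.
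\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:upper}}]
The expectation is finite, so almost surely every $\partial\varphi(x_i)$ is non-empty and $f(x)<\infty$. Since $\prod_i\tau\,\partial\varphi(x_i)\subseteq D(f,x)^\circ$, Equation (\ref{eq:proj}) gives
\[
\delta(D(f,x))\le\sum_{i=1}^n\E_G\dist\big(G,\tau\,\partial\varphi(x_i)\big)^2 .
\]
The claim follows from the law of large numbers and part 2 of Theorem \ref{th:almt}.
\end{proof}

\section{Relation between coupled and uncoupled matrices on a product cone}\label{se:compare}

In this section, we show that coupling saves at most one measurement on a cone that is a product over the blocks. The idea is that, after averaging over its rotation, each factor can be replaced by a random subspace. Once all factors are subspaces, a dimension count applies, and this count does not see the variance profile. A repeated use of the kinematic formula also appears in \cite{MT13}, for several rotated cones in the same space.

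\begin{theorem}\label{th:compare} (Coupling saves at most one measurement)\\
Let $A$ be a coupled $m\times n$ matrix with $m<n$, and let $A'$ be an uncoupled $(m+1)\times n$ matrix. Let $C=C_1\times\dots\times C_L$, where each $C_\ell\subseteq\R^{n_\ell}$ is a polyhedral cone. Then
\[
\Pr\big[\ker A\cap C=\{0\}\big]\ \le\ \Pr[V_C\le m]\ \le\ \Pr\big[\ker A'\cap C=\{0\}\big].
\]
\end{theorem}

The proof uses two lemmas. For a closed cone $C\subseteq\R^d$ and $0\le j\le d$, let $u_j(C)$ be the probability that a uniformly random $j$-dimensional subspace contains a non-zero vector of $C$. This is non-decreasing in $j$. We set $u_{-1}(C)=0$. The first lemma is the interlacing property of \cite[Section 5]{ALMT14}.

\begin{lemma}\label{le:interlace}
For $0\le j\le d$, we have $u_{j-1}(C)\le\Pr[V_C+j>d]\le u_j(C)$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:interlace}}]
If $j=0$ or if $C$ is a subspace, the middle term equals $u_j(C)$. Otherwise, split the event according to the parity of $V_C+j-d$. By Theorem \ref{th:kin}, the odd part has probability $u_j(C)/2$ and the even part has probability $u_{j-1}(C)/2$.
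\end{proof}

\begin{lemma}\label{le:replace}
Let $C,K\subseteq\R^d$ be closed cones and let $Q$ be uniform in $O(d)$. Let $E$ be a uniformly random subspace of the random dimension $V_C$. Then
\[
\Pr\big[K\cap QC\ne\{0\}\big]\ge\Pr\big[K\cap E\ne\{0\}\big].
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:replace}}]
Suppose first that $K$ is not a subspace. We apply Theorem \ref{th:kin} to the left side and, after conditioning on $V_C$, to the right side. The two resulting expressions are the same. Suppose next that $K$ is a subspace of dimension $j$. The left side is then $u_j(C)$ and the right side is $\Pr[V_C+j>d]$, so Lemma \ref{le:interlace} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:compare}}]
Let $Q_\ell\in O(n_\ell)$ be uniform, independent of each other and of $A$. By Definition \ref{de:coupled}, replacing each $C_\ell$ by $Q_\ell C_\ell$ does not change the first probability in the statement. We condition on $N=\ker A$, which has dimension at least $n-m$. For polyhedral cones $M_\ell\subseteq\R^{n_\ell}$, let $\Phi(M_1,\dots,M_L)$ be the indicator that $N\cap\prod_\ell M_\ell\ne\{0\}$.

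Fix $\ell$ and the cones $M_j$ with $j\ne\ell$. Let
\[
H=\{h\in N:h_j\in M_j\text{ for all }j\ne\ell\},\qquad K=\{h_\ell:h\in H\},
\]
where $h_j$ is the $j$th block of $h$. The cone $K$ is polyhedral, and hence closed. If $H$ contains a non-zero $h$ with $h_\ell=0$, then $\Phi=1$ for every $M_\ell$. Otherwise, $\Phi$ is the indicator that $K\cap M_\ell\ne\{0\}$. Let $E_1,\dots,E_L$ be independent uniformly random subspaces of dimensions $V_{C_1},\dots,V_{C_L}$. In both cases, using Lemma \ref{le:replace} in the second, the expectation of $\Phi$ does not increase when $M_\ell=Q_\ell C_\ell$ is replaced by $E_\ell$. Making this replacement for $\ell=1,\dots,L$ in turn, we get
\[
\E\,\Phi(Q_1C_1,\dots,Q_LC_L)\ \ge\ \E\,\Phi(E_1,\dots,E_L)\ \ge\ \Pr\Big[\sum_\ell V_{C_\ell}>m\Big]=\Pr[V_C>m].
\]
The second inequality holds because a subspace of dimension larger than $m$ meets $N$ non-trivially. This proves the first inequality of the theorem. The other one is Lemma \ref{le:interlace} with $d=n$ and $j=n-m$, since $\ker A'$ is a uniformly random subspace of dimension $n-m-1$.
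\end{proof}

\begin{corollary}\label{co:product}
Let $A$ be a coupled $m\times n$ matrix and let $C_\ell\subseteq\R^{n_\ell}$ be cones, not necessarily closed. If $t>0$ and $\sum_\ell\delta(C_\ell)>m+1+t$, then
\[
\Pr\Big[\ker A\cap\prod_\ell C_\ell=\{0\}\Big]\le4e^{-t^2/(8n)}.
\]
\end{corollary}

\begin{proof}[{\bf Proof of Corollary \ref{co:product}}]
Choose a dense sequence in $C_\ell$, and let $C_\ell^k\subseteq C_\ell$ be the cone generated by its first $k$ terms. By (\ref{eq:proj}) and monotone convergence, $\delta(C_\ell^k)\to\delta(C_\ell)$. For large $k$, the polyhedral cone $\prod_\ell C_\ell^k$ therefore has statistical dimension at least $m+1+t$. We apply to it Theorem \ref{th:compare} and part 1 of Theorem \ref{th:almt}.
\end{proof}

\section{Minimum statistical dimension of a descent cone}\label{se:dim}

Here we bound the statistical dimension of a descent cone at a random signal, uniformly over all penalties. If the descent cone is small, then a Gaussian vector is close to a vector $u$ of the polar cone. We average $u$ down to a function of one coordinate and test it against a resampled signal. This shows that the average is nearly a subgradient of a one-dimensional penalty, so it cannot do better than (\ref{eq:Rstar}). A reduction of general penalties to a scalar problem, for the estimation error and under the bounded width condition, was given in \cite{CM22}.

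\begin{theorem}\label{th:dim} (Minimum statistical dimension of a descent cone)\\
For all $\gamma,\eta\in(0,1)$ there is $B_0=B_0(p,\gamma,\eta)$ such that, for every $B\ge B_0$ and every penalty $f$ on $\R^B$,
\[
\Pr_{x\sim p^B}\big[\delta(D(f,x))<(R^*-\gamma)B\big]\le2\eta .
\]
\end{theorem}

We need a coupling lemma and a compactness lemma.

\begin{lemma}\label{le:marton}
For every $\eta\in(0,1)$ there is a sequence $\omega_B\to0$ with the following property. If $S\subseteq\R^B$ and $p^B(S)\ge\eta$, then $x\sim p^B$ can be coupled with a random $x'\in S$ such that $\E|x-x'|^2\le\omega_B^2B$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:marton}}]
This follows from Marton's transportation inequality. The details are in Appendix \ref{ap:marton}.
\end{proof}

\begin{definition} (Comonotone pair)\\
A pair $(W,Y)$ of real random variables is comonotone if $(W-W')(Y-Y')\ge0$ almost surely, where $(W',Y')$ is an independent copy. Equivalently, $\Pr[W\le s,Y\le t]=\min(\Pr[W\le s],\Pr[Y\le t])$ for all $s,t$.
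\end{definition}

For any $W$, the randomized quantile transform gives a function $T$ such that $Y=T(W,U)$ has law $p$ and $(W,Y)$ is comonotone. Here $U$ is uniform on $[0,1]$ and independent of $W$.

\begin{lemma}\label{le:scalar}
For each $k$, let $(X_k,G_k)$ have the law of $(X,G)$, let $Y_k$ have law $p$, and let $(W_k,Y_k)$ be comonotone with $\E W_k^2\le1$. If $\limsup_k\E[W_k(Y_k-X_k)]\le0$, then $\liminf_k\E(G_k-W_k)^2\ge R^*$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:scalar}}]
The laws of $(X_k,G_k,W_k,Y_k)$ are tight. We pass to a subsequence that realizes the lower limit and converges in law to some $(X,G,W,Y)$. Then $(W,Y)$ is comonotone and $\E W^2\le1$. By Fatou's lemma, it is enough to show that $\E(G-W)^2\ge R^*$.

The variables $(Y_k-X_k)^2$ are uniformly integrable, since $X_k$ and $Y_k$ have law $p$. By the Cauchy--Schwarz inequality, so are the variables $W_k(Y_k-X_k)$. Hence $\E[WY]\le\E[WX]$. On the other hand, Hoeffding's covariance identity gives
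\[
\E[WY]-\E[WX]=\iint\big(\Pr[W\le s,Y\le t]-\Pr[W\le s,X\le t]\big)\,ds\,dt .
\]
The integrand is non-negative because $(W,Y)$ is comonotone and $X,Y$ have the same law. It is also right-continuous, so it vanishes. Thus $(W,X)$ is comonotone, and the support of $(X,W)$ is a monotone subset of $\R^2$. Every such set lies in the graph of $\partial\varphi$ for some penalty $\varphi$ on $\R$ \cite[Section 24]{Roc70}. Therefore $W\in\partial\varphi(X)$ almost surely, and $\E(G-W)^2\ge\E\dist(G,\partial\varphi(X))^2\ge R^*$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:dim}}]
Suppose that the inequality fails for some penalty $f$ on $\R^B$, for each $B$ in an unbounded set. Let $t\in(-\infty,+\infty]$ be the smallest value with $p^B(f\le t)\ge\eta$. Then $p^B(f<t)\le\eta$, so both sets
\[
S_1=\{f\le t\},\qquad S_2=\{z:f(z)\ge t\text{ and }\delta(D(f,z))<(R^*-\gamma)B\}
\]
have measure at least $\eta$. Couple $x\sim p^B$ with $x'\in S_2$ as in Lemma \ref{le:marton}. Let $g$ be independent of $(x,x')$, and let $u$ be the projection of $g$ onto $D(f,x')^\circ$. By (\ref{eq:proj}),
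\begin{equation}\label{eq:u}
\E|u|^2\le B,\qquad \E|g-u|^2\le(R^*-\gamma)B .
\end{equation}

Let $y$ be any random vector with law $p^B$, which may depend on $(x,x',g)$. Enlarging the probability space, couple it with $y'\in S_1$ as in Lemma \ref{le:marton}. Since $f(y')\le f(x')$, we have $\ip{u}{y'-x'}\le0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:test}
\E\ip{u}{y-x}\le\E\ip{u}{y-y'}+\E\ip{u}{x'-x}\le2\omega_BB .
\end{equation}

We now choose $y$. Let $I$ be uniform in $[B]$ and let $U_1,\dots,U_B$ be uniform in $[0,1]$, independent of each other and of $(x,x',g)$. Define
\[
X_B=x_I,\qquad G_B=g_I,\qquad W_B=\E[u_I\mid x_I,g_I].
\]
Write $W_B=w(x_I,g_I)$, and let $T$ be the quantile transform associated with $W_B$. Set
\[
y_i=T\big(w(x_i,g_i),U_i\big)\quad\text{for }i\in[B],\qquad Y_B=y_I .
\]
The triples $(x_i,g_i,U_i)$ are i.i.d., so $y$ has law $p^B$, and $(W_B,Y_B)$ is comonotone. The difference $Y_B-X_B$ is a function of $(x_I,g_I,U_I)$, and $U_I$ is independent of $(x_I,g_I,u_I)$. Hence (\ref{eq:test}) gives
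\[
\E[W_B(Y_B-X_B)]=\E[u_I(y_I-x_I)]\le2\omega_B .
\]
By Jensen's inequality and (\ref{eq:u}), $\E W_B^2\le1$ and $\E(G_B-W_B)^2\le R^*-\gamma$. Letting $B\to\infty$ contradicts Lemma \ref{le:scalar}.
\end{proof}

\section{Error of a fixed penalty below its uncoupled threshold}\label{se:fixed}

This section proves Theorem \ref{th:fixed}, whose notation we keep. Corollary \ref{co:product} produces a descent direction in $\ker A$, but this direction may be negligible outside a single block. We therefore produce one on every large set of blocks and add them up.

\begin{lemma}\label{le:direction}
For every $\gamma>0$ there are a function $v:\R^2\to\R$ and numbers $s,\kappa>0$ such that $v=v(X,G)$ is square integrable and
\[
\E[2Gv-v^2]>R_\varphi-\gamma,\qquad \E\varphi(X+sv)=\E\varphi(X)-2\kappa .
\]
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:direction}}]
We work in the Hilbert space of square integrable functions of $(X,G)$. Let $\mathcal W$ be the set of all $W$ with $W\in\partial\varphi(X)$ almost surely. It is convex and closed, and it is bounded because $\varphi$ is Lipschitz. It does not contain $0$ because $\E\varphi(X)>\inf\varphi$. Hence the cone $\mathcal P=\{\tau W:\tau\ge0,\ W\in\mathcal W\}$ is closed. The squared distance from $G$ to $\mathcal P$ is $R_\varphi$. Thus $v_0=G-\Pi_{\mathcal P}G$ satisfies
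\[
\E v_0^2=\E[Gv_0]=R_\varphi,\qquad \E[v_0W]\le0\ \text{ for all }W\in\mathcal W.
\]
Let $\varphi'(b;r)=\max_{w\in\partial\varphi(b)}wr$ be the derivative of $\varphi$ at $b$ in the direction $r$. Taking $W$ to be a maximizer, we get $\E\varphi'(X;v_0)\le0$.

Choose $a$ with $\varphi(a)<\E\varphi(X)$, and let $v=v_0+\theta(a-X)$. If $\theta>0$ is small, then $\E[2Gv-v^2]>R_\varphi-\gamma$. Since $\varphi'(X;\cdot)$ is sublinear,
\[
\E\varphi'(X;v)\le\E\varphi'(X;v_0)+\theta\big(\varphi(a)-\E\varphi(X)\big)<0 .
\]
By dominated convergence, $\E\varphi(X+sv)<\E\varphi(X)$ for small $s>0$.
\end{proof}

\begin{lemma}\label{le:descent}
For every $R<R_\varphi$ there is $c_0=c_0(p,\varphi,R)>0$ with the following property. For every coupled ensemble with $\limsup m/n\le R$, with high probability there is $h\in\ker A$ such that $f(x+h)\le f(x)-c_0n$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:descent}}]
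We may assume that $R\ge0$. Note that $R_\varphi\le1$. Let $\gamma=(R_\varphi-R)/5$, and take $v,s,\kappa$ from Lemma \ref{le:direction}. Let $I_\ell\subseteq[n]$ be the $\ell$th block and define the convex set
\[
P_\ell=\Big\{h\in\R^{I_\ell}:\sum_{i\in I_\ell}\varphi(x_i+h_i)\le\sum_{i\in I_\ell}\varphi(x_i)-\kappa n_\ell\Big\}.
\]
Let $C_\ell=\bigcup_{t\ge0}tP_\ell$, with the convention $0P_\ell=\{0\}$.

We first bound $\delta(C_\ell)$. Let $\tilde v=(v(x_i,g_i))_{i\in I_\ell}$. Let $q_\ell$ be the probability, conditionally on $x$, that at least one of the statements
\[
s\tilde v\in P_\ell,\qquad 2\ip{g}{\tilde v}-|\tilde v|^2\ge(R_\varphi-\gamma)n_\ell
\]
is false. By (\ref{eq:proj}), $\delta(C_\ell)\ge(1-q_\ell)(R_\varphi-\gamma)n_\ell\ge(R_\varphi-\gamma-q_\ell)n_\ell$. The number $\E q_\ell$ depends only on $n_\ell$, and it tends to $0$ as $n_\ell\to\infty$ by the law of large numbers. Since $L=o(n)$, it follows that $\E\sum_\ell n_\ell q_\ell=o(n)$. So with high probability $\sum_\ell n_\ell q_\ell\le\gamma n$, and we fix such an $x$.

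Call a set $J\subseteq[L]$ large if $\sum_{\ell\in J}n_\ell\ge(1-\gamma)n$. For a large $J$ and all large $n$,
\[
\sum_{\ell\in J}\delta(C_\ell)\ge(R_\varphi-3\gamma)n=(R+2\gamma)n>m+1+\gamma n .
\]
We apply Corollary \ref{co:product} with the cone $\{0\}$ on the blocks outside $J$, and take a union bound over $J$. Except with probability $2^L\cdot4e^{-\gamma^2n/8}=o(1)$, for every large $J$ there is a non-zero $h^J\in\ker A$ whose $\ell$th block lies in $C_\ell$ for $\ell\in J$ and is zero for $\ell\notin J$.

Finally, we build $h\in\ker A$ together with numbers $t_\ell\in[0,1]$ such that the $\ell$th block of $h$ lies in $t_\ell P_\ell$. Start with $h=0$ and all $t_\ell=0$. Suppose that $J=\{\ell:t_\ell<1\}$ is large. The blocks of $h^J$ lie in sets $t'_\ell P_\ell$, where the numbers $t'_\ell\ge0$ vanish outside $J$ and are not all zero. Replace $h$ by $h+\mu h^J$ and $t_\ell$ by $t_\ell+\mu t'_\ell$, where $\mu>0$ is the largest number that keeps all $t_\ell\le1$. The required inclusions are preserved because $P_\ell$ is convex, and $J$ loses at least one element. After at most $L$ steps $J$ is no longer large, so $\sum_\ell t_\ell n_\ell\ge\gamma n$. By the convexity of $\varphi$,
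\[
f(x+h)\le f(x)-\kappa\sum_\ell t_\ell n_\ell\le f(x)-\kappa\gamma n .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:fixed}}]
Part 1 is Lemma \ref{le:upper}. For part 2, let $h$ be given by Lemma \ref{le:descent} and let $\Lambda$ be the Lipschitz constant of $\varphi$. Since $A(\hat x+h)=A\hat x$, the minimality of $\hat x$ gives $f(\hat x)\le f(\hat x+h)$. Therefore
\[
c_0n\le f(x)-f(x+h)\le f(\hat x)-f(\hat x+h)+2\Lambda\|\hat x-x\|_1\le2\Lambda\sqrt n\,|\hat x-x| ,
\]
and we can take $c=(c_0/2\Lambda)^2$.
\end{proof}

\section{$R_{SC}=R_{UC}$}\label{se:equal}

We now combine Sections \ref{se:compare} and \ref{se:dim}. The descent cone of a general penalty is not a product, but it contains the product of the descent cones obtained by moving one block at a time. For convenience, we repeat the statement.

\begin{restated} (Main result: $R_{SC}=R_{UC}$)\\
With $R^*$ as in (\ref{eq:Rstar}), we have $R_{SC}=R_{UC}=R^*$. Moreover, for every scheme with a coupled ensemble and rate less than $R^*$, the probability of success tends to $0$.
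\end{restated}

\begin{lemma}\label{le:converse}
If a scheme with a coupled ensemble has rate $R<R^*$, then its probability of success tends to $0$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:converse}}]
Taking $\varphi=0$ shows that $R^*\le1$. Let $\gamma=(R^*-R)/4$, let $\eta\in(0,1)$, and take $B_0$ from Theorem \ref{th:dim}. Write $x^{(\ell)}$ for the $\ell$th block of $x$. Let $f^{(\ell)}$ be the penalty on $\R^{n_\ell}$ obtained from $f$ by fixing all other blocks to their values in $x$, and let $C_\ell=D(f^{(\ell)},x^{(\ell)})$. After padding with zeros, each $C_\ell$ is contained in the convex cone $D(f,x)$. Hence $\prod_\ell C_\ell\subseteq D(f,x)$, and success implies that
\begin{equation}\label{eq:miss}
\ker A\cap\prod_\ell C_\ell=\{0\}.
\end{equation}

Call block $\ell$ bad if $\delta(C_\ell)<(R^*-\gamma)n_\ell$. The function $f^{(\ell)}$ is independent of $x^{(\ell)}$. So by Theorem \ref{th:dim}, a block of size at least $B_0$ is bad with probability at most $2\eta$. The expected total size of the bad blocks is thus at most $LB_0+2\eta n$. By Markov's inequality, this total size exceeds $\gamma n$ with probability at most $2\eta/\gamma+o(1)$. When it does not, and $n$ is large,
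\[
\sum_\ell\delta(C_\ell)\ge(R^*-\gamma)(1-\gamma)n\ge(R+2\gamma)n>m+1+\gamma n .
\]
Since $A$ is independent of $x$, Corollary \ref{co:product} then bounds the conditional probability of (\ref{eq:miss}) by $4e^{-\gamma^2n/8}$. The probability of success is therefore at most $2\eta/\gamma+o(1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
Lemma \ref{le:converse} gives the last assertion and $R^*\le R_{SC}$. Uncoupled matrices form a coupled ensemble, so $R_{SC}\le R_{UC}$. Lemma \ref{le:upper} with $\tau=1$ gives $R_{UC}\le R^*$.
\end{proof}

\section{Separable penalties and arbitrary matrices}\label{se:all}

We turn to Theorem \ref{th:all}. The matrix now has no symmetry, so all the averaging is over the signal. We show that success forces a low-dimensional subspace of dual certificates to meet a random orthant, and we then use the following bound.

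\begin{theorem}\label{th:orthant} (Subspaces and biased random orthants)\\
Let $q\in(0,1)$ and $0<\beta<2q(1-q)$. Let $s_1,\dots,s_n$ be independent signs with $\Pr[s_i=-1]=q$. Then, uniformly over all subspaces $V\subseteq\R^n$ with $\dim V\le\beta n$,
\[
\Pr\big[\text{there is }w\in V\text{ with }s_iw_i>0\text{ for all }i\big]\longrightarrow0 .
\]
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{th:orthant}}]
The proof is given in Appendix \ref{ap:orthant}.
\end{proof}

For $q=1/2$, this is the classical theorem of Wendel and Cover \cite{Wen62,Cov65}, which was applied to box-constrained recovery in \cite{DT10}. For general $q$, it is closely related to Wagner's bound on the low levels of an arrangement of halfspaces \cite{Wag06}. We derive it directly from the Upper Bound Theorem for polytopes.

\begin{lemma}\label{le:certificate}
Fix an $m\times n$ matrix $A$, a separable penalty $f$ and a partition $[n]=F\cup S\cup T$. Suppose that the coordinates of $x$ are independent and that:
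\begin{enumerate}
\item For $i\in F$, $x_i$ is deterministic.
\item For $i\in S$, the law of $x_i$ has no atom.
\item For $i\in T$, $x_i\in\{a,b_i\}$, where $a\ne b_i$ and $f_i(a),f_i(b_i)$ are finite.
\end{enumerate}
For $i\in T$, let $s_i=1$ if $x_i=a$ and $s_i=-1$ otherwise. Then there is a subspace $V\subseteq\R^T$, depending on $x$ only through $x_S$ and of dimension at most $(m+1-|S|)_+$, with the following property. Almost surely, if (\ref{eq:program}) succeeds, then some $w\in V$ has $s_iw_i>0$ for all $i\in T$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{le:certificate}}]
A penalty on $\R$ is differentiable at all but countably many points of its domain. So, up to a null event, success implies that $c_i=f_i'(x_i)$ exists for all $i\in S$. Let $c_i=(f_i(b_i)-f_i(a))/(b_i-a)$ for $i\in T$, and $c_i=0$ for $i\in F$. The vector $c$ depends only on $x_S$. Let
\[
N=\{h\in\ker A:h_F=0\},\qquad H=\{h\in N:s_i(b_i-a)h_i\ge0\text{ for all }i\in T\}.
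\]
We claim that, almost surely on the event of success,
\begin{equation}\label{eq:strict}
\ip{c}{h}>0\quad\text{for every non-zero }h\in H .
\end{equation}
For $h\in H$, small $t>0$ and $i\in T$, the point $x_i+th_i$ lies between $a$ and $b_i$. By convexity,
\begin{equation}\label{eq:linear}
f(x+th)\le f(x)+t\ip{c}{h}+o(t).
\end{equation}
So success implies $\ip{c}{h}\ge0$. Every vector of $N$ is a sum of vectors of $N$ of minimal non-empty support whose non-zero coordinates agree with it in sign \cite{Roc69}. Up to scaling, there are finitely many vectors of minimal support. It is therefore enough to show, for each fixed non-zero $h\in N$, that with probability zero we have success, $h\in H$ and $\ip{c}{h}=0$.

Let $i\in S$ with $h_i\ne0$. Given the other coordinates of $x$, the equation $\ip{c}{h}=0$ prescribes the value of $f_i'(x_i)$. This places $x_i$ in a fixed interval on which $f_i$ is affine, and $x_i$ is almost surely not an endpoint of that interval. Thus, almost surely, $\ip{c}{h}=0$ implies that $f_i$ is affine near $x_i$ for all such $i$. The term $o(t)$ in (\ref{eq:linear}) is then absent, so $x$ is not the only minimizer. This proves (\ref{eq:strict}).

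If $c$ is undefined, or if some non-zero $h\in N$ has $h_T=0$, we set $V=\{0\}$. In the latter case $\pm h\in H$, so success has probability zero by (\ref{eq:strict}). Otherwise, let $V$ be the orthogonal complement in $\R^T$ of
\[
N'=\big\{((b_i-a)h_i)_{i\in T}:h\in N,\ \ip{c}{h}=0\big\}.
\]
Then $\dim N'\ge\dim N-1\ge|S|+|T|-m-1$, which gives the bound on $\dim V$. By (\ref{eq:strict}), $N'$ contains no non-zero $y$ with $s_iy_i\ge0$ for all $i$. By Gordan's theorem of the alternative, $V$ contains the required $w$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:all}}]
Let $a$ be the atom, let $p'$ be $p$ conditioned on $\R\setminus\{a\}$, and let $q=\eta/(\alpha+\eta)$. We generate the coordinates of $x$ independently, as follows. With probability $\alpha+\eta$, put $i$ in $T$, draw $b_i\sim p'$, and let $x_i=b_i$ with probability $q$ and $x_i=a$ otherwise. With the remaining probability $(1-\theta)(1-\alpha)$, draw $x_i\sim p'$, and put $i$ in $F$ if $x_i$ is an atom of $p$ and in $S$ if it is not. Each $x_i$ has law $p$, and with high probability
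\[
|T|=(\alpha+\eta+o(1))n,\qquad |S|=((1-\theta)\epsilon(p)+o(1))n .
\]

Consider a scheme with a separable penalty whose rate is less than the right side of (\ref{eq:sep}). Condition on $A$, on the partition, on the values $b_i$ and on $x_F$. Let $T_\infty$ be the set of $i\in T$ for which $f_i(a)$ or $f_i(b_i)$ is infinite. If $|T_\infty|\ge\sqrt n$, then $f(x)$ is finite with probability at most $\max(q,1-q)^{\sqrt n}$. Otherwise, we also condition on the coordinates in $T_\infty$ and move them to $F$. Lemma \ref{le:certificate} now applies. Since
\[
\frac{2\alpha\eta}{\alpha+\eta}=2q(1-q)(\alpha+\eta),
\]
its subspace satisfies $\dim V\le\beta|T|$ for large $n$, with a constant $\beta<2q(1-q)$. The signs $s_i$ are independent of $V$. By Theorem \ref{th:orthant}, the probability of success tends to $0$. This proves (\ref{eq:sep}).

The choice $\theta=1$ gives $R_{SEP}\ge2\alpha(1-\alpha)$. If $\theta$ is small enough that $\eta<\alpha$, then $2\alpha\eta/(\alpha+\eta)>\eta\ge\theta\epsilon(p)$, so $R_{SEP}>\epsilon(p)$. Lemma \ref{le:upper} gives $R_{SEP}\le R^*$.

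Finally, let $p$ be supported on two points $a<b$. We use the classical moment curve. Let $A$ have the entries $i^{j}$ for $0\le j<m$ and $i\in[n]$, and let $f$ be $0$ on $[a,b]^n$ and $+\infty$ elsewhere. Suppose that $x_i\ne x_{i+1}$ for fewer than $m$ indices $i$. Then some polynomial $P$ of degree less than $m$ has $P(i)>0$ when $x_i=b$ and $P(i)<0$ when $x_i=a$. The function $z\mapsto\sum_iP(i)z_i$ is constant on $\{Az=Ax\}$, and $x$ is its only maximizer on $[a,b]^n$. So (\ref{eq:program}) succeeds. With high probability the number of such indices is $(2\alpha(1-\alpha)+o(1))n$. Hence $R_{SEP}\le2\alpha(1-\alpha)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{le:marton}}\label{ap:marton}

Marton's inequality \cite{Mar86} states that a law with relative entropy $D$ with respect to a product measure on $\R^B$ can be coupled with that measure so that the expected number of differing coordinates is at most $\sqrt{BD/2}$.

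\begin{proof}[{\bf Proof of Lemma \ref{le:marton}}]
Let $x'$ have the law $p^B$ conditioned on $S$. Its relative entropy is at most $\ln(1/\eta)$, and we couple it with $x$ by Marton's inequality. For every $r>0$,
\[
(x_i-x_i')^2\le4r^2\,\mathbf 1\{x_i\ne x_i'\}+2x_i^2\,\mathbf 1\{|x_i|>r\}+2(x_i')^2\,\mathbf 1\{|x_i'|>r\}.
\]
The law of $x_i'$ is at most $p/\eta$. Therefore
\[
\frac1B\,\E|x-x'|^2\le4r^2\sqrt{\frac{\ln(1/\eta)}{2B}}+2\Big(1+\frac1\eta\Big)\E\big[X^2\,\mathbf 1\{|X|>r\}\big].
\]
With $r=B^{1/8}$, the right side tends to $0$, and it does not depend on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{th:orthant}}\label{ap:orthant}

We use the Dehn--Sommerville relations and McMullen's Upper Bound Theorem in the following form.

\begin{theorem}\label{th:ubt} (\cite{McM70}, \cite[Sections 8.3 and 8.4]{Zie95})\\
Consider a simple $d$-dimensional polytope with at most $M+1$ facets, and let $N_k$ be its number of faces of codimension $k$. Define $h_0,\dots,h_d$ by
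\[
\sum_{k=0}^dN_k\,t^k(1-t)^{d-k}=\sum_{j=0}^dh_jt^j .
\]
Then $h_j=h_{d-j}$ and $0\le h_j\le\binom{M-d+j}{j}$ for all $j$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{th:orthant}}]
Since $V=-V$, we may assume that $q\le1/2$. Then $\beta<1-q$. Enlarging $V$ or perturbing it slightly keeps all the open orthants that it meets. So we may assume that $\dim V=d+1=\lfloor\beta n\rfloor$ and that any $d+1$ coordinates are linearly independent on $V$. We condition on $s_1$ and, reflecting the first coordinate if needed, assume that $s_1=1$.

For $i\ge2$, the constraint on $w_i$ can be generated as follows. With probability $1-2q$ it is $w_i>0$, and with probability $2q$ it is a fair choice between $w_i>0$ and $w_i<0$. Let $K$ be the convex set of all $w\in V$ that satisfy the other constraints. If $K$ meets both open halfspaces, then it meets the hyperplane between them. Hence
\[
\mathbf 1\{K\text{ meets }w_i>0\}+\mathbf 1\{K\text{ meets }w_i<0\}\le\mathbf 1\{K\ne\emptyset\}+\mathbf 1\{K\text{ meets }w_i=0\}.
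\]
So the probability of feasibility does not decrease if the fair choice of a sign is replaced by a fair choice between no constraint and the constraint $w_i=0$. We do this for $i=2,\dots,n$ in turn. In the resulting system, $w_1>0$, and each other coordinate is independently required to be positive, required to be zero or left free, with probabilities $1-2q$, $q$ and $q$.

Condition on the set $J\subseteq\{2,\dots,n\}$ of coordinates that are not free. With high probability, $M=|J|=(1-q+o(1))n>d$. Each coordinate of $J$ is required to be zero with probability $t=q/(1-q)$. If $q=1/2$, then $w_J=0$ forces $w=0$, and the system is infeasible. So assume that $t<1$. By general position,
\[
\Big\{w\in V:w_i\ge0\text{ for all }i\in J\cup\{1\},\ \sum_{i\in J\cup\{1\}}w_i=1\Big\}
\]
is either empty or a simple $d$-dimensional polytope with at most $M+1$ facets. In the first case the system is infeasible. In the second case, a normalized solution with exactly $k$ zeros in $J$ lies in the relative interior of a face of codimension $k$, and this face determines the set of zeros. By Theorem \ref{th:ubt}, the probability of feasibility is at most
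\begin{align*}
\sum_{k=0}^dN_k\,t^k(1-t)^{M-k}=(1-t)^{M-d}\sum_{j=0}^dh_jt^j
&\le2\sum_{j\le d/2}\binom{M-d+j}{j}t^j(1-t)^{M-d}\\
&=\frac{2}{1-t}\,\Pr[Z\le d/2],
\end{align*}
where $Z$ is a sum of $M-d+1$ independent geometric variables on $\{0,1,\dots\}$ with mean $t/(1-t)=q/(1-2q)$. By the law of large numbers, $Z/n$ tends in probability to $(1-q-\beta)q/(1-2q)$. This limit is larger than $\beta/2$ exactly when $\beta<2q(1-q)$. Thus $\Pr[Z\le d/2]\to0$, and the bound does not depend on $V$.
\end{proof}

\end{document}
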